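\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\supp}{\operatorname{supp}}

\title{Decomposing simple relational structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a simple (prime) relational structure of arity $r$ contains two simple substructures of size at least $k$ with at most $r$ elements in common, once its size exceeds a polynomial in $k$. The overlap $r$ is best possible, and the optimal degree of the polynomial is $2^{\Theta(r)}$. This settles a problem raised by Brignall, Huczynska, and Vatter, who treated permutations with a superexponential bound. We also describe the unavoidable simple substructures in every arity, and give applications to enumeration.
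\end{abstract}

\section{Statement of theorem}\label{sec-intro}

A {\it relational structure\/} is a ground set $V$, finite unless we say otherwise, together with any family of relations on $V$. It has {\it arity at most $r$\/} if each of its relations does. We identify every subset of $V$ with the substructure that it induces. As in F\"oldes~\cite{foldes}, a set $X\subseteq V$ is an {\it interval\/} if, in any tuple with an entry outside $X$, the entries inside $X$ can be changed to arbitrary elements of $X$ without affecting which relations hold. The structure is {\it simple\/} if its only intervals are $\emptyset$, the singletons, and $V$. Simple graphs and hypergraphs in this sense are usually called prime, while a simple pair of linear orders is a simple permutation.

Brignall, Huczynska, and Vatter~\cite{bhv} proved that a long enough simple permutation has two simple subsequences of length at least $k$ with at most two entries in common. The length they need is $k^{O(k)}$; see Brignall~\cite{survey}. They ended by proposing analogues for graphs and, most generally, for relational structures, noting that the permitted overlap would have to grow. We prove the general statement, for any number of substructures, with the optimal overlap and a polynomial bound. Say that some sets are {\it disjoint apart from $c$ elements\/} if the deletion of one set of at most $c$ elements makes them pairwise disjoint.

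\begin{theorem}\label{main}
For all $r,t\ge2$ and $k\ge3$ there is a least number $f_r(k,t)$ with the following property. Every simple structure of arity at most $r$ with at least $f_r(k,t)$ elements has $t$ simple substructures, each with at least $k$ elements, that are disjoint apart from $r$ elements. Moreover,
$$
k^{\,t^{r-1}-o(1)}\le f_r(k,t)\le (rtk)^{50(12rt)^{r-1}}
\quad\mbox{and}\quad
f_r(k,2)\le (2rk)^{6^{r+1}},
$$
where $o(1)$ refers to $k\to\infty$. No such number exists for an overlap of $r-1$.
\end{theorem}

Thus the overlap of two for permutations is explained by their arity. The exponent of $k$ is $2^{\Theta(r)}$ for two substructures, and is $\Theta(t^{r-1})$ in any fixed arity. The number of relations plays no part.

For graphs, the qualitative statement can be read off from the list of unavoidable prime graphs due to Chudnovsky, Kim, Oum, and Seymour~\cite{ckos}, whose bounds were improved by Malliaris and Terry~\cite{mt}. That route cannot give a polynomial bound, since a random graph is prime and contains only logarithmically large members of the list. In higher arity we know of no earlier result of this kind, although nested simple substructures were studied by Bonizzoni and McConnell~\cite{bm}.

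Section~\ref{sec-implications} gives some consequences, and the upper bounds are proved in Sections~\ref{sec-wedges} and~\ref{sec-few}. In Section~\ref{sec-flowers} we use the same tools to extend the unavoidable substructure theorems of \cite{bhv} and \cite{ckos} to every finite language. The examples giving the lower bounds are in Section~\ref{sec-examples}.

\section{Implications/motivation}\label{sec-implications}

In this section we fix a finite language of arity at most $r$. A {\it class\/} is a set of structures, considered up to isomorphism, that is closed under taking substructures. Given a class $\C$ and a set $\B$ of structures, let $\C(\B^{\le s})$ be the class of those members of $\C$ in which at most $s$ subsets are copies of members of $\B$.

\begin{corollary}\label{copies}
Suppose that every member of $\B$ has more than $r$ elements. If $\C(\B^{\le0})$ has finitely many simple members, then so does $\C(\B^{\le s})$ for every $s\ge1$.
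\end{corollary}
\begin{proof}
Choose $k\ge 3$ so that every simple member of $\C$ with at least $k$ elements contains a member of $\B$. A simple member of $\C$ with at least $f_r(k,s+1)$ elements has $s+1$ such substructures, any two of which share at most $r$ elements. The copies that they contain are therefore distinct.
\end{proof}

The structures of Proposition~\ref{overlap} show that the restriction on $\B$ cannot be dropped.

The interest of this corollary lies in enumeration. A structure is {\it ordered\/} if a distinguished one of its relations is a linear order, and the {\it generating function\/} of a class counts its members by size. The next result is due to Albert and Atkinson~\cite{aa} for permutations and to Oudrar and Pouzet~\cite{op} for binary structures. Their method works in every arity.

\begin{proposition}\label{algebraic}
A class $\C$ of ordered structures with finitely many simple members has an algebraic generating function.
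\end{proposition}
\begin{proof}
We use the substitution decomposition; see Brignall, Ru\v{s}kuc, and Vatter~\cite{brv}. It states that a structure with at least two elements can be partitioned into two or more intervals, its {\it blocks\/}, so that a set of representatives for the blocks is simple. If constant tuples $(x,\dots,x)$ are disregarded then this simple {\it quotient\/} is unique. The blocks are unique too, unless there are just two of them, in which case we take the first to be as short as possible. The quotient and blocks determine the structure.

Choose $k\ge3$ so that $\C$ lies in the class $\D$ of all ordered structures having no simple substructure with $k$ or more elements. Repeated decomposition describes each member of $\D$ by a plane tree with labels from a finite set, so $\D$ has no infinite antichain, by Kruskal's theorem~\cite{kruskal}. Hence there is a $q$ such that, within $\D$, membership of $\C$ depends only on the set of substructures of size at most $q$. Define the {\it kind\/} of a nonempty member of $\D$ to be this set together with its quotient, if it has one.

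Now assemble a structure from a simple quotient with fewer than $k$ elements and from blocks in $\D$. The result lies in $\D$, because a simple substructure either lies in one block or meets every block at most once. Its kind is determined by the quotient and the kinds of the blocks. These data also determine whether our convention on blocks is obeyed: for blocks $X<Y$, it fails precisely when $X$ splits into intervals $X_1<X_2$ with $X_2\cup Y$ an interval, and this depends only on the quotients of $X$ and $X\cup Y$. So the generating functions of the finitely many kinds satisfy equations $F_i=c_ix+P_i(F_1,F_2,\dots)$, where the $P_i$ are polynomials with no terms of degree less than two. The solution of such a system is algebraic~\cite[Section 6.6]{stanley}.
\end{proof}

\begin{corollary}
Under the hypotheses of Corollary~\ref{copies}, if $\C$ consists of ordered structures then every subclass of $\C(\B^{\le s})$ has an algebraic generating function.
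\end{corollary}

For permutations this is the application made in \cite{bhv}, and the choice $\B=\{132\}$ gives the theorem of B\'ona~\cite{bona} and of Mansour and Vainshtein~\cite{mv}. It now applies equally to ordered graphs, ordered hypergraphs, and permutations of any dimension.

\section{Wedges}\label{sec-wedges}

Throughout, $V$ has arity at most $r$. A {\it test\/} $\tau$ is a relation of arity at least two in which all positions but one have been filled by elements of $V$. These elements are its {\it entries\/}, and they form a set $\supp\tau$ of size at most $r-1$. We write $\tau(x)$ for the truth value obtained by placing $x$ in the vacant position, and say that $\tau$ {\it separates\/} $x$ from $y$ if $\tau(x)\ne\tau(y)$. Thus $X$ is an interval of $B\subseteq V$ if and only if every test with entries in $B$ that separates two elements of $X$ has all its entries in $X$.

To {\it contract\/} an interval $X$ of $B$ to an element $x\in X$ is to pass to $(B\setminus X)\cup\{x\}$. The {\it lift\/} of a subset $Z$ of the contraction is $Z\cup X$ if $x\in Z$, and is $Z$ otherwise. The following facts are standard, and we often use them without comment.

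\begin{lemma}\label{calculus}
Let $X$ and $Y$ be intervals of $B$.
\begin{enumerate}[(a)]
\item For $C\subseteq B$, the set $X\cap C$ is an interval of $C$. Every interval of $X$ is an interval of $B$.
\item The set $X\cap Y$ is an interval of $B$. So is $X\cup Y$ if $X\cap Y\neq\emptyset$, and so is $X\setminus Y$ if $Y\not\subseteq X$.
\item When $X$ is contracted to $x$, every interval of the contraction lifts to an interval of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only the last two assertions need comment. Consider a test with an entry outside $X\setminus Y$. Either it has an entry outside $X$, and is constant on $X$, or it has an entry in $Y$. Changing that entry to an element of $Y\setminus X$ does not affect its values on $X\setminus Y$, and returns us to the first case.

For (c), let $Z$ be an interval of the contraction, and take a test with an entry outside the lift of $Z$ and an argument in the lift. The resulting tuple does not lie within $X$, so its entries in $X$ can all be changed to $x$. The argument now lies in $Z$, and the new test is constant on $Z$.
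\end{proof}

All our simple substructures will come from the next lemma.

\begin{lemma}\label{bind}
Let $U\subseteq C$ with $|U|\ge2$. If every interval of $C$ that contains two elements of $U$ contains at least $k$ elements of $U$, then $C$ has a simple substructure with at least $k$ elements.
\end{lemma}
\begin{proof}
We use induction on $|C|$. Since $C$ is an interval of itself, $|C|\ge k$, so we may assume that $C$ has an interval $X$ with $1<|X|<|C|$. If $|X\cap U|\ge2$ then the hypothesis holds for $X\cap U\subseteq X$. Otherwise contract $X$, to an element of $U$ if it contains one. The hypothesis is preserved, by Lemma~\ref{calculus}(c).
\end{proof}

A {\it wedge\/} is a structure with an element, its {\it apex\/}, that lies in every interval with two or more elements. An {\it $m$-wedge\/} is a wedge with at least $m$ elements. Simple structures are wedges, and so are the wedge alternations of \cite{bhv}.

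For $a\in B$, the maximal intervals of $B$ omitting $a$, together with $\{a\}$, form a partition of $B$. We call this the {\it partition at $a$\/}; it is familiar from decomposition algorithms~\cite{egms}. By Lemma~\ref{calculus}(c), contracting all of its parts leaves a wedge with apex $a$. So if it has at least $m$ parts, then $B$ contains an $m$-wedge with apex $a$.

\begin{lemma}\label{isolate}
If $B$ contains no $m$-wedge and $\emptyset\ne S\subseteq B$, then $B$ has a partition into at most $m|S|$ intervals in which every element of $S$ forms a part by itself.
\end{lemma}
\begin{proof}
Begin with the single part $B$. For each $a\in S$ in turn, replace the part containing $a$ by its partition at $a$.
\end{proof}

\begin{lemma}\label{small}
For $m\ge2$, every $m$-wedge contains an $m$-wedge that has the same apex and at most $rm$ elements.
\end{lemma}
\begin{proof}
Let $B$ be the wedge and $a$ its apex. We maintain a partition of $B\setminus\{a\}$ and a set $B'\ni a$ meeting every part, such that whenever $B'\subseteq C\subseteq B$, each interval of $C$ omitting $a$ lies within one part. Initially there is one part and $|B'|=2$.

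A part $X$ with at least two elements is not an interval of $B$, so some test $\tau$ with entries in $B$, not all in $X$, takes both values on $X$. Split $X$ according to these values. Add $\supp\tau$ to $B'$, along with one more element if that is needed to meet both halves. Since $\tau$ is constant on any interval of $C$ lying in $X$, the required property persists. After $m-2$ steps we have $|B'|\le rm$, and the partition of $B'$ at $a$ has at least $m$ parts.
\end{proof}

A {\it tower\/} consists of an element $a$ and disjoint {\it layers\/} $L_1,\dots,L_N$, each omitting $a$ and having at least two elements, such that for every $j$,
\begin{itemize}
\item $L_j\cup\{a\}$ is a wedge with apex $a$, and
\item $\{a\}\cup L_1\cup\dots\cup L_j$ is an interval of $\{a\}\cup L_1\cup\dots\cup L_N$.
\end{itemize}

\begin{lemma}\label{tower}
For $k\ge 3$, a $2kN$-wedge contains either a simple substructure with at least $k$ elements or a tower of $N$ layers, each with more than $k$ elements.
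\end{lemma}
\begin{proof}
Take a maximal chain of intervals from the apex $\{a\}$ up to the whole wedge. For members $I\subset I'$ of this chain, $(I'\setminus I)\cup\{a\}$ is a contraction of $I'$, so it is a wedge with apex $a$. If $I$ and $I'$ are consecutive then it is simple, as a nontrivial interval would lift to an interval strictly between them. We may therefore assume that each step of the chain adds at most $k-2$ elements. Grouping the steps greedily gives $N$ layers, each of size between $k+1$ and $2k-2$.
\end{proof}

Fix a tower in $V$. An element $u\in V$ is {\it below\/} $L_j$ if $u\notin L_j$ and, in every tuple from $L_j\cup\{a\}$ with an entry in $L_j$, changing all occurrences of $a$ to $u$ does not affect which relations hold. In that case $L_j\cup\{u\}$ is a wedge with apex $u$, because constant tuples have no bearing on intervals. We make four observations, in which $X$ is an interval of some set $C\supseteq L_j$.
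\begin{enumerate}[(T1)]
\item The element $a$ is below every layer, and $u\in L_i$ is below $L_j$ if and only if $i<j$.
\item If $X$ contains two elements of $L_j$, then it contains every element of $C$ that is below $L_j$.
\item If $X$ contains an element $u$ that is below $L_j$ and an element $z$ that is not, then $X$ meets $L_j$.
\item If $X$ contains some $b\in\{a\}\cup L_1\cup\dots\cup L_{j-1}$ and some $y$ from a layer after $L_j$, then $X$ omits at most one element of $L_j$.
\end{enumerate}
In (T1), the case $i\le j$ is immediate, while for $i>j$ the set $L_j$ is an interval of $L_j\cup\{u\}$, so $u$ is not an apex. Observation (T2) holds by the definition of a wedge. If (T3) failed, we could change $u$ to $z$ in every tuple from $L_j\cup\{u\}$ that meets $L_j$, so $z$ would be below $L_j$. For (T4), note that $L_j\cup\{b\}$ is an interval of $L_j\cup\{b,y\}$. By Lemma~\ref{calculus}(b), $L_j\setminus X$ is then an interval of the wedge $L_j\cup\{b\}$, and it omits the apex.

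Relative to $a$, write $u\to z$ if some test with $z$ as an entry separates $u$ from $a$. If $u\not\to z$, then in a tuple in which $u$ and $z$ occupy different positions, that occurrence of $u$ can be changed to $a$.

We can now show that one large wedge either contains a large simple substructure or supplies all the simple substructures we need. The division into one long jump or many short ones follows the treatment of wedge alternations in \cite{bhv}.

\begin{theorem}\label{close}
Let $k\ge3$, and let $B$ be a $48t^2k$-wedge in a simple structure $V$. Then either $B$ has a simple substructure with at least $k$ elements, or $V$ has $t$ simple substructures with at least $k$ elements that are disjoint apart from $r$ elements.
\end{theorem}
\begin{proof}
By Lemma~\ref{tower}, we may assume that we have a tower of $N=24t^2$ layers, each with more than $k$ elements.

Suppose first that there are an arrow $u\to z$, witnessed by a test $\tau$, and $6t$ layers that $u$ is below but $z$ is not. Divide these layers into $2t$ triples $L_i,L_j,L_{j'}$ with $i<j<j'$, and for each triple choose some $b\in L_i$. As $\tau(u)\ne\tau(a)$, there is a $v\in\{u,a\}$ such that $\tau(b)\ne\tau(v)$ for at least $t$ of the triples. For each of those triples put
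$$
C=\{v\}\cup\supp\tau\cup\{b\}\cup L_j\cup L_{j'}.
$$
These sets are disjoint outside $\{v\}\cup\supp\tau$, which has at most $r$ elements. An interval of $C$ containing two elements of $L_j$ contains $b$ and $v$, by (T2). It therefore contains $z$, so it meets $L_{j'}$ by (T3), and so it contains at least $k$ elements of $L_j$ by (T4). Lemma~\ref{bind} finishes this case.

Now suppose that there is no such arrow. Define the {\it height\/} $h(z)$ to be the greatest $j$ for which $z$ is not below $L_j$, or $0$ if there is none. Thus $h(a)=0$, and the elements of $L_j$ have height $j$.

An element $z$ of height $j\ge1$ is below fewer than $6t$ of $L_1,\dots,L_j$. This is clear if $z\in L_j$. Otherwise, take a tuple showing that $z$ is not below $L_j$, and change its occurrences of $a$ to $z$ one at a time. Some step alters a truth value, so $z\to y$ for some $y\in L_j$. As $y$ is below none of $L_1,\dots,L_j$, the assertion follows. Consequently
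\begin{equation}\label{short}
u\to z\quad\mbox{implies}\quad h(z)<h(u)+12t,
\end{equation}
for among the layers $L_j$ with $h(u)<j\le h(z)$, there are fewer than $6t$ that $z$ is below and fewer than $6t$ that it is not.

For $1\le j<N$, let
$$
C_j=\{a\}\cup\{u\in V: |h(u)-j|<12t\}.
$$
The $t$ sets $C_j$ with $j\equiv1\pmod{24t}$ have only $a$ in common. So by Lemma~\ref{bind} it suffices to show that an interval $X$ of $C_j$ containing two elements of $L_j$ contains at least $k$ of them. By (T2), $X$ contains all elements of $C_j$ of height less than $j$, including $a$. If $X$ has an element of height $j'>j$, then $L_{j'}\subseteq C_j$, and (T3) and (T4) give what we want.

Otherwise $X'=X\cup\{u\in V:h(u)<j\}$ misses $L_N$, and so is not an interval of the simple structure $V$. Hence some test $\tau$ with an entry $z\notin X'$ separates some $u\in X'$ from $a$. Here $h(u)\le j\le h(z)$. By \eqref{short}, $u$ lies in $C_j$, and thus in $X$, while every entry of $\tau$ has height less than $j+12t$. An entry $v$ of height at most $j-12t$ satisfies $v\not\to z$, so it can be changed to $a$ without affecting the values of $\tau$. After these changes, $\tau$ has its entries in $C_j$, separates two elements of $X$, and has the entry $z\notin X$. This contradiction completes the proof.
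\end{proof}

\section{Simple structures without many disjoint wedges}\label{sec-few}

It remains to find $t$ large wedges that are nearly disjoint. If we cannot find completely disjoint ones, then Lemma~\ref{small} provides a small set $P$ meeting every large wedge. We then proceed according to how many elements can be told apart by the tests that involve $P$. Set
$$
E=6^{r-1}\ \mbox{ if $t=2$},\qquad E=2(12rt)^{r-1}\ \mbox{ if $t>2$}.
$$

\begin{lemma}\label{weights}
Suppose that the subsets of $V$ of size at most $r-1$ are given nonnegative weights with total $1$. Then there are sets $A_1,\dots,A_t\subseteq V$, disjoint apart from $r-1$ elements, such that the subsets of each $A_j$ have total weight at least $1/E$.
\end{lemma}
\begin{proof}
Let $d=r-1$, and first suppose that $t=2$. When $V$ is coloured at random with $d$ colours, a set of size at most $d$ repeats no colour with probability at least $d!/d^d\ge3^{-d}$. Fix a colouring for which such sets weigh at least $3^{-d}$, and give a copy of this family of sets to each of two players.

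We divide up the colour classes one at a time, each player discarding the sets that use an element he does not receive. Order the current class. Each player has a median element, such that the sets using an earlier element, and likewise those using a later one, carry at most half of his current weight. Cut the class at the earlier of the two medians. Its owner receives the initial segment, the other player receives the final segment, and the median itself goes to both. Each keeps at least half of his weight. After $d$ rounds they share at most $d$ elements, and each retains weight at least $6^{-d}$.

For general $t$ we pass to a spread family, as in work on sunflowers~\cite{alwz}. Put $c=12t$ and $\kappa=cd$, and let $w(T)$ be the total weight of the sets containing $T$. Choose $T$ maximal subject to $w(T)\ge\kappa^{-|T|}$. Then $|T|\le d$, and $w(T\cup J)\le\kappa^{-|J|}w(T)$ for every $J$ disjoint from $T$. For $Z\supseteq T$, let $p_Z$ be the weight of $Z$ divided by $w(T)$. Colour $V\setminus T$ at random with $c$ colours. For a given colour let $Y=\sum p_Zc^{|Z\setminus T|}$, summed over those $Z\supseteq T$ for which all of $Z\setminus T$ has that colour. Then $\mathbb{E}Y=1$ and
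$$
\mathbb{E}Y^2=\sum_{Z,Z'}p_Zp_{Z'}c^{|(Z\cap Z')\setminus T|}
\le\sum_Z p_Z\sum_{J\subseteq Z\setminus T}(c/\kappa)^{|J|}\le(1+1/d)^d<3.
$$
By the Paley--Zygmund inequality, $Y\ge1/2$ with probability at least $1/12$. So in some colouring this happens for $t$ of the colours. The union of $T$ with any one of these colour classes contains sets of total weight at least $\frac12w(T)c^{|T|-d}\ge\frac12\kappa^{-d}\ge1/E$.
\end{proof}

In the next two lemmas, $m\ge2$ and $P$ is a nonempty subset of $V$. A {\it $P$-test\/} is a test with at least one entry in $P$. Two elements of $V$ have the same {\it type\/} if no $P$-test separates them, and $g$ denotes the number of types.

\begin{lemma}\label{many}
If $|P|<trm$ and $g\ge(4t^3r^2m^2)^E$, then $V$ contains $t$ $m$-wedges that are disjoint apart from $r-1$ elements.
\end{lemma}
\begin{proof}
Put $q=trm^2$ and $M=4t^2rq$, so that $g\ge M^E$. We begin with an entropy argument of the sort used for Shearer's inequality. Choose $\xi$ uniformly from a set of representatives of the types. List the sets $Z_1,Z_2,\dots$ of size at most $r-1$ that meet $P$, and let $\eta_i$ record the values at $\xi$ of all tests $\tau$ with $\supp\tau=Z_i$. Give $Z_i$ the weight $H(\eta_i\mid\eta_1,\dots,\eta_{i-1})/\log g$. By the chain rule these weights sum to $1$, so Lemma~\ref{weights} yields sets $A_1,\dots,A_t$. As conditioning cannot increase entropy, the variables $\eta_i$ with $Z_i\subseteq A_j$ have joint entropy at least $(\log g)/E\ge\log M$. Hence there is a set $G_j\subseteq V$ of $M$ elements, any two of which are separated by a $P$-test with entries in $A_j$.

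The sets $G_j$ may meet each other and the sets $A_i$, so we thin them out. Independently for each $j$, choose $U_j\subseteq G_j$ of size $2q$ uniformly at random. Fewer than $2q$ of the $P$-tests with entries in $A_j$ suffice to separate all pairs from $U_j$. Select these as a function of $U_j$ alone, and let $A_j'$ be the set of their entries. Then $|U_j\cup A_j'|\le2qr$, so the expectation of
$$
\sum_{i\ne j}|U_j\cap(U_i\cup A_i')|
$$
is at most $t^2\cdot2qr\cdot2q/M=q$. Fix an outcome in which the sum is at most $q$, and obtain $U_j'$ from $U_j$ by deleting the elements counted in it. Then $|U_j'|\ge q$, and the sets $B_j=U_j'\cup A_j'$ are disjoint apart from $r-1$ elements.

If $B_j$ contained no $m$-wedge, then Lemma~\ref{isolate} with $S=P\cap B_j$ would partition it into at most $m|P|<q$ intervals. One of them would contain two elements of $U_j'$ and no element of $P$. This is impossible, since a $P$-test with entries in $B_j$ separates those two elements.
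\end{proof}

When there are few types, a single test will serve all $t$ wedges.

\begin{lemma}\label{few}
Suppose that $V$ is simple, that $W=V\setminus P$ contains no $m$-wedge, and that $|W|>2tg^2m^3$. Then $V$ contains $t$ $m$-wedges that are disjoint apart from $r-1$ elements.
\end{lemma}
\begin{proof}
Suppose not. We first claim that for every $P$-test $\tau$, the set $W$ has a partition into at most $2tm^2$ intervals on each of which $\tau$ is constant.

Call an interval $X$ of $W$ {\it light\/} if it has a partition into fewer than $m$ such intervals, and {\it heavy\/} otherwise. If $p\in P$ is an entry of $\tau$, then $\tau$ is constant on every part of the partition of $X\cup\supp\tau$ at $p$. So when $X$ is heavy this partition has at least $m$ parts, and $X\cup\supp\tau$ contains an $m$-wedge. Hence there cannot be $t$ disjoint heavy intervals. Also, a minimal heavy interval is divided into fewer than $m$ light ones by its partition at any element.

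Now begin with the partition $\{W\}$. While there is a heavy unmarked part $Y$, choose a minimal heavy interval $X\subseteq Y$, partition $Y$ into fewer than $m$ intervals of which $X$ is one, and mark $X$. (To find this partition, contract $X$ to an element $x$ and lift the partition at $x$.) The marked parts are disjoint, so the process stops after fewer than $t$ rounds. It leaves fewer than $t$ marked parts and at most $tm$ light parts, and the claim follows.

Choose at most $g$ $P$-tests $\tau_1,\tau_2,\dots$ that together distinguish all the types, and let $\Pi_i$ be the partition given by the claim for $\tau_i$. Choose a nonempty set $S\subseteq W$ of at most $2tgm^2$ elements that meets every part of every $\Pi_i$. Applied to $S$, Lemma~\ref{isolate} partitions $W$ into at most $2tgm^3$ intervals. One of them, $Y$, has more than $g$ elements. It is thus disjoint from $S$ and contains two elements $x$ and $y$ of the same type.

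No part $D$ of $\Pi_i$ lies within $Y$, so $Y\setminus D$ is an interval of $W$ by Lemma~\ref{calculus}(b). Intersect $Y$ with these intervals, over all $i$ and all parts $D$ of $\Pi_i$ containing neither $x$ nor $y$. The result is an interval of $W$ that contains $x$ and $y$, and on which each $\tau_i$ takes only the value $\tau_i(x)=\tau_i(y)$. Every $P$-test is then constant on it, so it is an interval of $V$. Since it misses $P$, this contradicts simplicity.
\end{proof}

\begin{theorem}\label{wedges}
For $m\ge2$, every simple structure of arity at most $r$ with at least $3tm^3(4t^3r^2m^2)^{2E}$ elements contains $t$ $m$-wedges that are disjoint apart from $r-1$ elements.
\end{theorem}
\begin{proof}
Let $P$ be the union of a maximal family of disjoint $m$-wedges with at most $rm$ elements each. We may assume that the family has fewer than $t$ members, so $|P|<trm$. By Lemma~\ref{small}, $V\setminus P$ contains no $m$-wedge; in particular $P\neq\emptyset$. If $g\ge(4t^3r^2m^2)^E$ then Lemma~\ref{many} applies, and otherwise Lemma~\ref{few} does.
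\end{proof}

\noindent{\it Proof of the upper bounds in Theorem~\ref{main}.\/}
Apply Theorem~\ref{wedges} with $m=48t^2k$. If each of the $t$ wedges has a simple substructure with at least $k$ elements, we are done. If one of them does not, we are done by Theorem~\ref{close}. Finally, $3tm^3\le(rtk)^9$ and $4t^3r^2m^2\le(rtk)^8$, so $f_r(k,t)\le(rtk)^{25E}$. This gives both bounds.\qed

\section{Chains and flowers}\label{sec-flowers}

In this section the language is finite and has arity at most $r$, and $k\ge3$ is fixed. We show that large simple structures cannot avoid two particular shapes.

A structure is a {\it chain of width $c$\/} if it is a disjoint union of sets $C_1,\dots,C_n$, each of size at most $c$, such that for every $j$ the set $C_1\cup\dots\cup C_{j-1}$ becomes an interval when $C_j$ is deleted. This property passes to substructures. The proper pin sequences of \cite{bhv} and the chains of \cite{ckos} have width $1$.

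A {\it flower\/} is the union of finitely many sequences $x=(x_1,\dots,x_N)$, its {\it threads\/}, such that whether a relation or an equality holds among their terms depends only on the threads involved and the relative order of the subscripts. Its {\it width\/} is the number of threads. The constant threads form its {\it kernel\/}, and for $N\ge3$ all other terms are distinct. A flower is determined by $N$ and its first $r$ subscripts, so the flowers of bounded width fall into finitely many families. They take the place of the parallel alternations and wedge simple permutations of \cite{bhv}, and of the remaining graphs in the list of \cite{ckos}.

Call $V$ {\it chain-free\/} if it contains no simple chain of width $2r-3$ with at least $k$ elements. Recall that the arrows $u\to z$ of Section~\ref{sec-wedges} depend only on the choice of an element $a$.

\begin{lemma}\label{paths}
Let $V$ be simple and chain-free, and let $a\in V$. For all $b,z\ne a$ there is a path of at most $k$ arrows from $b$ to $z$.
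\end{lemma}
\begin{proof}
The elements reachable from $b$, together with $a$, form an interval, which must be $V$. Give $a$ the {\it level\/} $-1$, and let the level of any other element be its distance from $b$. In a tuple with an entry of level $j$, any entry of level at most $j-2$ can be changed to $a$.

Suppose that the lemma fails, and take a path $b=u_0\to\dots\to u_{k+1}$ in which $u_j$ has level $j$. Let $\tau_j$ witness $u_j\to u_{j+1}$. We may assume that its entries other than $a$ have level $j$ or $j+1$. Let $C$ consist of $a$, the path, and the entries of these tests. It has at most $1+2(r-2)$ elements of each level, so it is a chain of width $2r-3$. By Lemma~\ref{bind}, we reach a contradiction if we show that an interval $X$ of $C$ containing two of $u_1,\dots,u_k$ contains them all.

If $X$ contains $u_j$, where $j\le k$, and an element of lower level, then $\tau_j$ separates the two, so $u_{j+1}\in X$. Hence $X$ contains $u_k$ and $u_{k+1}$. Suppose that $u_h\notin X$, with $h\ge1$ as large as possible, so that $h\le k-1$. By the same remark, some $v\in\{a,u_0\}$ lies outside $X$. Obtain $\tau'$ from $\tau_h$ by changing an entry $u_{h+1}$ to $u_{k+1}$. Then
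$$
\tau_h(u_h)=\tau'(u_h)=\tau'(v)=\tau_h(v)=\tau_h(a).
$$
The first and third equalities hold because $X$ is an interval, and the other two because of the levels. This contradicts the choice of $\tau_h$.
\end{proof}

Ramsey's theorem readily produces flowers whose width depends on $k$. The point of the next lemma is to remove that dependence.

\begin{lemma}\label{narrow}
For every $m\ge2$, every sufficiently large simple chain-free structure contains a flower of width at most $2r$ that contains an $m$-wedge.
\end{lemma}
\begin{proof}
Fix $a\in V$ and let $X_1=V\setminus\{a\}$. We halve repeatedly, as in \cite{ckos}. While $|X_i|\ge2$, choose a test $\tau_i$ that takes both values on $X_i$ and has an entry $b_i\notin X_i$. Let $X_{i+1}$ be the larger of the two resulting parts, and choose $x_i$ from the other. Thus $\tau_i$ separates $x_i$ from every later $x_j$. By Lemma~\ref{paths}, there is a path of at most $k$ arrows from $b_i$ to $a$, where the arrows are taken relative to $x_i$. List $a$, $x_i$, the entries of $\tau_i$, and the entries of tests witnessing this path, and pad the list with repetitions to length $r(k+1)$. By Ramsey's theorem, some $N=2rm^2$ of these lists form a flower $F$, with one thread for each position in the list.

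Extend $F$, following the same pattern, to an infinite flower $F^*$ whose subscripts range over $\mathbb{Q}$. Any part of $F^*$ involving at most $N$ subscripts has a copy in $F$. The element $a$ lies in the kernel, and by construction every interval of $F^*$ containing $x_0$ and $x_1$ contains $a$. Call an element {\it external\/} to $[i,j]$ if it lies in the kernel or has its subscript outside $[i,j]$.

We claim that there are a nonconstant thread $y$, subscripts $i<j$, an element $c$ external to $[i,j]$, and a set $Q\supseteq\{y_i,y_j,c\}$ of at most $2r$ elements, such that every interval of $Q$ containing $y_i$ and $y_j$ contains $c$. Suppose not. Call a test external if it has an entry external to $[0,1]$. Let $Y$ consist of the elements that are not external to $[0,1]$ and that no external test separates from $x_0$. By our supposition $x_1\in Y$. As $a\notin Y$, we obtain a contradiction by showing that $Y$ is an interval.

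So let $\tau$ separate some $y_h\in Y$ from $x_0$, and suppose that $\tau$ has an entry $z\notin Y$. The test $\tau$ is not external, so some test $\sigma$, with an entry $c$ external to $[0,1]$, separates $z$ from $x_0$, and hence from $y_h$. Choose $j>1$ so that $c$ is still external to $[0,j]$. Subtracting $2$ from all the subscripts in $\tau$ gives an external test $\tau'$, and therefore
$$
\tau(x_j)=\tau'(x_0)=\tau'(y_h)=\tau(y_j).
$$
It follows that $\tau$ separates $x_0$ from $x_j$, or $y_h$ from $y_j$. That pair, with the entries of $\tau$ and $\sigma$, forms a set $Q$ as in the claim, contrary to our supposition. Hence $Y$ is an interval, and the claim is proved.

Choose an open interval $J\supseteq[i,j]$ of $\mathbb{Q}$ that avoids the subscripts of the elements of $Q$ external to $[i,j]$. Regard those elements as constant threads, and restrict the threads of the other elements of $Q$ to $J$. This gives a flower of width at most $2r$. Choose $m$ subscripts in $J$. For each pair $i'<j'$ of them, take an order automorphism of $\mathbb{Q}$ that fixes everything outside $J$ and sends $i,j$ to $i',j'$, and let $B$ be the union of the corresponding images of $Q$. The $m$ chosen terms of $y$ lie in different parts of the partition of $B$ at $c$, so $B$ contains an $m$-wedge. Since $B$ involves at most $N$ subscripts, it can be copied into $F$ together with the portion of the narrow flower that has those subscripts.
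\end{proof}

\begin{theorem}\label{unavoidable}
In a finite language of arity at most $r$, every sufficiently large simple structure $V$ has a simple substructure with at least $k$ elements that either is a chain of width $2r-3$ or lies in a flower of width at most $6r$ in $V$.
\end{theorem}
\begin{proof}
We may assume that $V$ is chain-free. By Lemmas~\ref{narrow} and~\ref{tower}, we may also assume that $V$ has a tower with as many layers as we like, each with at least four elements. By Lemma~\ref{small}, we can shrink the layers so that each has at least four and fewer than $5r$ elements.

Take a path of at most $k$ arrows from the first layer to the last, and a test witnessing each arrow. By Ramsey's theorem we can choose $k+1$ of the other layers to form a flower together with constant threads for $a$, for the elements of the path, and for the entries of these tests. Each element of the path is then below all of the chosen layers or none of them. The first is below all and the last is below none. So there is an arrow $u\to z$, witnessed by $\tau$, with $u$ below all and $z$ below none. The chosen layers, $a$, $u$, and $\supp\tau$ make up a flower $C$ of width at most $6r$.

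Write $B_j=L_j\cup\{a\}$, and call $y\in L_j$ {\it loose\/} if $B_j\setminus\{y\}$ is an interval of $B_j$. A layer has at most two loose elements. Indeed, if $y_1,y_2,y_3$ were loose, then $B_j\setminus\{y_1,y_2\}$ would be an interval, and removing it from $B_j\setminus\{y_3\}$ would leave the interval $\{y_1,y_2\}$, which omits the apex. Let $U$ consist of the elements of the chosen layers that are not loose, and let $X$ be an interval of $C$ containing two elements $y,y'\in U$.

We claim that $X$ contains two elements of one chosen layer. This needs proof only when $y\in L_j$ and $y'$ lies in a later layer. Then $B_j$ is an interval of $B_j\cup\{y'\}$, so $B_j\setminus X$ is an interval of $B_j$. As $y$ is not loose, $X$ contains a second element of the wedge $B_j$, and hence contains $a$. The claim now follows from (T4).

By (T2), $X$ contains $a$ and $u$, and therefore $z$. By (T3) it meets every chosen layer, and by (T4) it omits at most one element from each of the first $k$ of them. So it contains at least $k$ elements of $U$, and Lemma~\ref{bind} completes the proof.
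\end{proof}

\section{Extremal examples}\label{sec-examples}

Two constructions complete the proof of Theorem~\ref{main}. The first shows that the overlap cannot be reduced.%
\footnote{The last footnote of the June 2006 arXiv version of \cite{bhv} gives structures of arity $r$ in which $2r-3$ elements are said to lie in every nontrivial simple substructure. For $r\ge4$ this would contradict Theorem~\ref{main}, but in fact only the $r-1$ odd elements listed there are forced. Changing one of them into another destroys each tuple of the $r$-ary relation, so an interval containing two of them already contains all of those tuples. The even elements between them are not needed.}

\begin{proposition}\label{overlap}
For every $r\ge2$ there are arbitrarily large simple structures of arity $r$ in which the same $r$ elements belong to every simple substructure with three or more elements.
\end{proposition}
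\begin{proof}
On $[n]$, where $n>r$, take the graph in which $i<j$ are adjacent precisely when $j$ is even. Add an $r$-ary relation $R$ whose only tuple is $(1,n-r+2,\dots,n)$. Let $X$ be an interval with at least two elements, the greatest being $j$. As $j-1$ distinguishes $j$ from all elements smaller than $j-1$, it lies in $X$. Each of those smaller elements distinguishes $j-1$ from $j$, so $X=[j]$. Changing $1$ to $2$ destroys the tuple of $R$, so $j=n$. Thus the structure is simple. In a substructure that omits an entry of the tuple, $R$ is empty, and the elements other than the greatest form an interval.
\end{proof}

The second shows that the exponent cannot be less than $t^{r-1}$, however large a constant overlap we allow.

\begin{proposition}
Fix $r,t\ge2$ and $c\ge0$. As $k\to\infty$, there are simple $r$-uniform hypergraphs with at least $k^{t^{r-1}-o(1)}$ vertices that do not have $t$ simple substructures of size at least $k$ disjoint apart from $c$ elements.
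\end{proposition}
\begin{proof}
Let $d=r-1$. Take a set $L$ of $\ell>d$ {\it left\/} vertices, and one {\it right\/} vertex $H$ for each nonempty family $H$ of $d$-subsets of $L$. The edges are the sets $e\cup\{H\}$ with $e\in H$. Any two right vertices are separated by a test with left entries. Any two left vertices are separated by a test with a right entry $H=\{e\}$, where $e$ contains just one of them. So an interval $X$ with two or more elements has vertices on both sides. An edge is destroyed when one of its vertices is changed to a vertex of the other side, so every edge meeting $X$ lies in $X$. The hypergraph is connected, and hence simple. It has at least $2^{\binom\ell d}$ vertices.

Among $t$ substructures that are disjoint apart from $c$ elements, one has $j\le\ell/t+c$ left vertices. Two of its right vertices form an interval if they agree on the $d$-subsets of these $j$ vertices. So if it is simple and has at least three elements, its size is at most
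$$
j+2^{\binom jd}\le 2^{(t^{-d}+o(1))\binom\ell d}.
$$
Now take $\ell$ as large as possible subject to this bound being less than $k$.
\end{proof}

We do not know whether $f_r(k,t)=k^{t^{r-1}+o(1)}$. In particular, we do not know whether a quadratic number of vertices is enough for two almost disjoint prime subgraphs of a prime graph. For restricted families the dependence on $t$ can be far better. In a permutation, for instance, there are at most $(2|P|+1)^2$ types, so Lemma~\ref{many} is not needed and the bound is polynomial in both $k$ and $t$.

\end{document}
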